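\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\base}{\mathsf{B\Sigma}_1}
\newcommand{\EA}{\mathsf{EA}}
\newcommand{\mCon}{m\mathsf{Con}}
\newcommand{\Prov}{\mathsf{Pr}}
\newcommand{\Pad}{\mathsf{Pad}}
\newcommand{\N}{\mathbb{N}}

\title{Descending reflection sequences from one fixed point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\L{}e\l{}yk and Walsh determined, for several encodings, how simply one can define a sequence of $m$-consistent r.e.\ theories in which every term proves the $m$-consistency of its successor. We give simpler proofs of their theorems. All three of their existence theorems follow from one fixed point, which is verified by an ordinary finite induction. The argument needs neither their auxiliary theory nor $\Sigma_m$ collection, so it applies under weaker hypotheses. We also shorten the proofs of their non-existence theorems.
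\end{abstract}

\maketitle

\section{Introduction}

By G\"odel's second incompleteness theorem, the relation ``$U$ proves the consistency of $V$'' has no cycles among consistent r.e.\ theories containing enough arithmetic. It does have infinite descending chains. H.~Friedman, Smory\'nski, and Solovay showed that such a chain can be recursive; see \cite{lindstrom, smorynski}. Visser \cite{visser} built a recursive chain in which every theory proves full uniform reflection for its successor.

Chains are harder to find when the theories must also be somewhat sound. Call a theory \emph{$m$-consistent} if it refutes no true $\Pi_m$ sentence. An \emph{$m$-sequence} is, roughly, a sequence of $m$-consistent r.e.\ theories $T_n$ such that $T_n$ proves the $m$-consistency of $T_{n+1}$. Pakhomov and Walsh proved that r.e.\ $1$-sequences exist and that r.e.\ $2$-sequences do not \cite[Theorems 3.8 and 3.4]{pw}. Montalb\'an and Shavrukov asked about $2$-sequences recursive in $0'$ or $0''$ \cite[Question 3.10]{pw}. This led \L{}e\l{}yk and Walsh \cite{lw} to study definable $m$-sequences in general. The purpose of this paper is to simplify the proofs of their results.

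\subsection{Encoding Sequences}

A formula $\tau(n,x)$ can describe a sequence in two ways. In the \emph{slice encoding} it says that $x$ is an axiom of $T_n$. In the \emph{index encoding} it says that $x$ is the index of $T_n$. An index $m$-sequence is \emph{uniform} if $T_n$ refers to its successor through $\tau$, and \emph{non-uniform} if it uses the numeral of the successor's index. The formula $\tau$ is \emph{pointwise provably inhabited} (PPI) if $T_n\vdash\exists x\,\tau(n+1,x)$ for all $n$. These notions come from \cite{lw} and are defined precisely in \S\ref{prelim}.

\subsection{A Summary of the Main Results}

Write $\mCon^k(T)$ for the $k$th iterate of $m$-consistency over $T$, and read $\Pi_{-1}$ as $\Delta_0$.

\begin{theorem}\label{positive}
Let $m\geq 0$, and let $T$ be an r.e.\ extension of $\base$ such that $\mCon^k(T)$ is true for every $k$. Then there are
\begin{enumerate}
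\item a $\Pi_{m-1}$-definable slice $m$-sequence over $T$, and
\item a $\Pi_m$-definable uniform index $m$-sequence over $T$.
\end{enumerate}
\end{theorem}

This contains Theorems 3.2, 3.4, and 4.1 of \cite{lw}. Those theorems assume that $\mathsf{I\Sigma}_m+\forall x\,\mCon^x(T)$ is $m$-consistent. That assumption implies ours, since the $\Pi_{m+1}$ theorems of an $m$-consistent theory are true. Moreover, the bounds in (1) and (2) are obtained in \cite{lw} only when $T$ extends $\mathsf{B\Sigma}_m$. Over $\base$ the bound given there for slices is $\Sigma_m$.

\begin{theorem}[\L{}e\l{}yk--Walsh]\label{negative}
Let $m\geq 2$. Over $\base$ there is
\begin{enumerate}
\item no $\Sigma_{m-1}$-definable slice $m$-sequence, and
\item no $\Sigma_m$-definable PPI index $m$-sequence, whether uniform or non-uniform.
\end{enumerate}
\end{theorem}

These are Theorems 3.5, 4.2, and 4.3 of \cite{lw}.\footnote{Theorem 4.3 of \cite{lw} is printed with $\Sigma_1$, but its proof and the summary table there concern $\Sigma_m$. We prove the $\Sigma_m$ version.}

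The main simplification is in Theorem \ref{positive}. Following Visser, \L{}e\l{}yk and Walsh let their sequence descend until a test fails, and their test is the $m$-consistency of an auxiliary theory. They must then reason inside that theory. There they choose a least failure, collect witnesses below it, and carry out a formalized induction. A generalized second incompleteness theorem transfers the conclusion to the standard model. Each of their three existence theorems has its own fixed point.

We keep the idea of a test but change it in two ways. First, the sequence tests the $m$-consistency of \emph{its own first theory}. We then only have to refute a failure at a standard stage, so the auxiliary theory, the formalized induction, and the incompleteness theorem all drop out. Second, stage $n$ consults \emph{only the $n$th instance} of the test. There is then no least failure to find and nothing to collect. For $m=0$ this is a Rosser-style argument of the kind familiar from the Friedman--Smory\'nski--Solovay theorem, and we claim no novelty for that case. To pass from the fixed point to the two encodings we use Craig's padding \cite{craig} and a definition by cases, as is done in \cite{lw}.

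For Theorem \ref{negative} the method remains that of \cite{pw, lw}: we exhibit a true theory that proves its own consistency. The saving here is more modest. We use the sentence ``\emph{some} term of this sequence is $m$-consistent.'' This avoids quantifying over definitions of sequences and shifting them, and one argument covers both index theorems.

\subsection{Outline of the Paper}

In \S\ref{prelim} we fix definitions and prove two standard lemmas. In \S\ref{slices} we construct the fixed point and treat slices. In \S\ref{indices} we treat indices. We end with a supplement, not used elsewhere, which shows that PPI cannot be dropped from Theorem \ref{negative}(2).

\section{Preliminaries}\label{prelim}

\subsection{Reflection Principles}

We work in the language of elementary arithmetic $\EA$, so the $\Delta_0$ formulas are the elementary ones. The theory $\base$ is $\EA$ with $\Sigma_1$ collection. It is finitely axiomatizable, and we treat it as one sentence. See \cite{bek, hp} for background.

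An \emph{index} of a theory is the code of a $\Sigma_1$ formula defining its axioms. Turing machines or elementary formulas would serve equally well. The provability predicate $\Prov_y$ of the theory with index $y$ is $\Sigma_1$ over $\base$. As in \cite{lw}, the theory $T$ of Theorem \ref{positive} is given by an elementary formula $T(x)$. We identify a sentence with the theory it axiomatizes, and we suppress the notation for numerals.

For $m\geq1$, the $m$-consistency of $U$ is expressed by the $\Pi_{m+1}$ formula
\[\mCon(U):=\forall\psi\in\Pi_m\bigl(\mathsf{True}_{\Pi_m}(\psi)\to\mathsf{Con}(U+\psi)\bigr).\]
For $m=0$ we use $\mathsf{Con}(U)$. The iterates are defined by $\mCon^0(T):=\top$ and $\mCon^{k+1}(T):=\mCon(T+\mCon^k(T))$.

\begin{lemma}\label{basic}
Let $U$ be an $m$-consistent extension of $\base$.
\begin{enumerate}
\item If $\theta$ is a true $\Sigma_{m+1}$ sentence, then $U+\theta$ is $m$-consistent.
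\item If $\theta$ is a $\Pi_{m+1}$ theorem of $U$, then $\theta$ is true.
\end{enumerate}
For each formula $\theta$ this is provable in $\base$, uniformly in $U$ and in the parameters of $\theta$.
\end{lemma}

\begin{proof}
A true $\Sigma_{m+1}$ sentence follows logically from a true $\Pi_m$ instance, and $\Pi_m$ truths are closed under conjunction. This gives (1). For (2), apply (1) to $\neg\theta$. The argument formalizes using $\mathsf{True}_{\Pi_m}$, or provable $\Sigma_1$-completeness when $m=0$.
\end{proof}

The next lemma concerns only the standard model. We never need to formalize it.

\begin{lemma}\label{unique}
Let $m\geq1$. Every $\Sigma_m$ relation $R(\vec x)$ on $\N$ can be written as $\exists s\,G(\vec x,s)$, where $G$ is $\Pi_{m-1}$ and holds of at most one $s$ for each $\vec x$.
\end{lemma}

\begin{proof}
Write $R$ as $\exists w\,P(\vec x,w)$ with $P\in\Pi_{m-1}$. If $m=1$, let $G$ say that $s$ is the least such $w$. If $m>1$, then by induction $\neg P(\vec x,v)$ has the form $\exists t\,G'(\vec x,v,t)$, with $G'\in\Pi_{m-2}$ and $t$ unique. Let $G$ say that $s$ is the code of a sequence $(t_v)_{v<w}$ such that $P(\vec x,w)$ and $\forall v<w\;G'(\vec x,v,t_v)$. Then $w$ must be the least witness, and the $t_v$ are determined.
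\end{proof}

\subsection{The Index Encoding}

\begin{definition}
Suppose that for each $n$ there is exactly one $k_n$ with $\N\vDash\tau(n,k_n)$, and that $k_n$ is an index of an $m$-consistent extension $T_n$ of $T$. Then $\tau$ defines
\begin{enumerate}
\item a \emph{uniform index $m$-sequence over $T$} if $\tau$ is PPI and, for all $n$,
\[T_n\vdash\forall x\bigl(\tau(n+1,x)\to\mCon(x)\bigr);\]
\item a \emph{non-uniform index $m$-sequence over $T$} if $T_n\vdash\mCon(k_{n+1})$ for all $n$.
\end{enumerate}
\end{definition}

\subsection{The Slice Encoding}

Let $\mCon(\tau_n)$ be the formula, with $n$ free, which says that every finite conjunction of sentences $z$ satisfying $\tau(n,z)$ is $m$-consistent.

\begin{definition}
Suppose that each set $T_n=\{z:\N\vDash\tau(n,z)\}$ is an $m$-consistent r.e.\ extension of $T$. Then $\tau$ defines a \emph{slice $m$-sequence over $T$} if $\tau$ is PPI and $T_n\vdash\mCon(\tau_{n+1})$ for all $n$.
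\end{definition}

\begin{remark}
In \cite{lw} only conjunctions of initial segments $\{z\leq y:\tau(n+1,z)\}$ are mentioned. The difference does not affect our theorems. Our formula implies theirs, which suffices for Theorem \ref{positive}(1). In Theorem \ref{negative}(1) we have $m\geq2$ and $\tau\in\Sigma_{m-1}$, and then $\base$ proves the converse as well. Indeed, their formula at $y=0$ gives the $m$-consistency of some sentence. This yields $\mCon(\EA)$, because $\EA$ is axiomatized by a true $\Pi_2$ sentence. By the Leivant--Ono theorem, $\EA+\mCon(\EA)\vdash\mathsf{I\Sigma}_{m-1}$ (see \cite{bek}). Hence all the initial segments are coded, and every finite subset of the slice lies in one of them.
\end{remark}

\section{The Slice Encoding}\label{slices}

\subsection{The Fixed Point}\label{fixed}

Fix $m$ and $T$ as in Theorem \ref{positive}. The statement ``$e$ codes a formula $\psi(n)$ such that $T+\psi(0)$ is $m$-consistent'' is $\Pi_{m+1}$. So it is equivalent in $\N$ to $\forall n\,\delta(e,n)$ for some $\Sigma_m$ formula $\delta$. By Lemma \ref{unique} we may take $\delta$ to be $\exists s\,\gamma(e,n,s)$, where $\gamma$ is $\Pi_{m-1}$ and the witness $s$ is unique in $\N$ when it exists. (If $m=0$, keep $\delta$ and let $\gamma$ be $\delta\wedge s=0$.)

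The diagonal lemma gives a formula $\varphi(n)$ such that
\begin{equation}\label{fp}
\base\vdash\ \varphi(n)\leftrightarrow\mCon(T)\wedge\bigl(\delta(n)\to\mCon(T+\varphi(n+1))\bigr).
\end{equation}
Here and below, the omitted first argument of $\delta$ and $\gamma$ is $\ulcorner\varphi\urcorner$. By the choice of $\delta$,
\begin{equation}\label{test}
T+\varphi(0)\text{ is $m$-consistent}\iff\text{every }\delta(n)\text{ is true}.
\end{equation}

The idea is clearest when $T$ is sound. If some $\delta(p)$ were false, then $\varphi(p)$ would be true. So $T+\varphi(p)$ would be sound, which would make $\varphi(p-1)$ true, and so on down to $\varphi(0)$. This contradicts \eqref{test}. The descent has only $p$ steps, so finitely iterated reflection can replace soundness.

\begin{lemma}\label{key}
For every $n$, the sentence $\delta(n)$ is true and $T+\varphi(n)$ is $m$-consistent.
\end{lemma}

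\begin{proof}
Write $C_k$ for $\mCon^k(T)$. Suppose that $\delta(p)$ is false, and let $\pi$ be the true $\Pi_m$ sentence $\neg\delta(p)$.

\begin{claim}
For each $k\leq p$, \ $\base+\pi+C_{k+1}\vdash\varphi(p-k)$.
\end{claim}

For $k=0$ this is immediate from \eqref{fp}. Assume it for some $k<p$.

\emph{Reason in $\base+\pi+C_{k+2}$:} The theory $T+C_{k+1}$ is $m$-consistent. By Lemma \ref{basic}(1), so is $T+\pi+C_{k+1}$. The induction hypothesis supplies a particular proof of $\varphi(p-k)$ in that theory. Hence $T$ and $T+\varphi(p-k)$ are $m$-consistent, and \eqref{fp} gives $\varphi(p-k-1)$. This proves the claim.

Taking $k=p$, we get $T+\pi+C_{p+1}\vdash\varphi(0)$. This theory is $m$-consistent, because $C_{p+2}$ and $\pi$ are true. So $T+\varphi(0)$ is $m$-consistent although $\delta(p)$ is false, contrary to \eqref{test}.

Thus every $\delta(n)$ is true, and $T+\varphi(0)$ is $m$-consistent by \eqref{test}. If $T+\varphi(n)$ is $m$-consistent, then so is $T+\varphi(n)+\delta(n)$. By \eqref{fp} this theory proves $\mCon(T+\varphi(n+1))$, which is therefore true by Lemma \ref{basic}(2).
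\end{proof}

\subsection{Craig's Trick}\label{padding}

By \eqref{fp}, $\varphi(n)$ implies the $m$-consistency of the theory described as ``$T+\varphi(n+1)$ if $\delta(n)$ holds, and $T$ otherwise.'' It remains to write this description in each encoding. To save a quantifier, we store the witness for $\delta(n)$ in the extra axiom.

Let $c(n,s)$ be the code of the sentence $\varphi(n+1)\wedge s=s$, and let $d(n,s)$ be the canonical index of $T$ with this sentence added. Both functions are elementary and, provably in $\EA$, they are injective in $s$ with values at least $s$. For $f\in\{c,d\}$ put
\[\Pad_f(n,x):=\exists s\leq x\,\bigl(x=f(n,s)\bigr)\wedge\forall s\leq x\,\bigl(x=f(n,s)\to\gamma(n,s)\bigr).\]
This formula is $\Pi_{m-1}$ without any use of collection. By injectivity,
\begin{equation}\label{pad}
\base\vdash\ \Pad_f(n,x)\leftrightarrow\exists s\,\bigl(x=f(n,s)\wedge\gamma(n,s)\bigr).
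\end{equation}
By Lemma \ref{key}, for each $n$ there is exactly one number $s_n$ with $\N\vDash\gamma(n,s_n)$.

\begin{proof}[Proof of Theorem \ref{positive}(1)]
Consider the $\Pi_{m-1}$ formula
\[\tau(n,x):=T(x)\vee\Pad_c(n,x).\]
Its $n$th slice $T_n$ consists of the axioms of $T$ and the single sentence $c(n,s_n)$. So $T_n$ is r.e.\ and equivalent to $T+\varphi(n+1)$, which is $m$-consistent by Lemma \ref{key}. Any axiom of $T$ witnesses PPI.

\emph{Reason in $T_n$:} We have $\varphi(n+1)$. If $\delta(n+1)$ holds, then $T+\varphi(n+2)$ is $m$-consistent, and it proves every finite conjunction from slice $n+1$. If $\delta(n+1)$ fails, then by \eqref{pad} that slice is just $T$, which is $m$-consistent. In both cases $\mCon(\tau_{n+1})$ holds.
\end{proof}

\begin{remark}
Suzuki and Yokoyama \cite{sy} show that, over $\mathsf{I\Sigma}_1$, Craig's trick for arbitrary $\Sigma_m$-definable theories is equivalent to $\mathsf{B\Sigma}_m$. There is no conflict with the proof above. We use only the easy direction, that padded axioms follow from unpadded ones.
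\end{remark}

\subsection{A Negative Result}

\begin{proof}[Proof of Theorem \ref{negative}(1)]
Suppose that $\tau(n,x)=\exists w\,\rho(n,x,w)$ defines a slice $m$-sequence over $\base$, where $\rho\in\Pi_{m-2}$. Let $H$ be the following sentence:
\begin{quote}
For every $n$ there is a finite sequence $(x_i,w_i)_{i<l}$ such that $\rho(n,x_i,w_i)$ holds for all $i<l$ and $\bigwedge_{i<l}x_i$ proves $\base\wedge\mCon(\tau_{n+1})$.
\end{quote}
It is true because proofs are finite, and it is $\Pi_m$ because $m\geq2$. The sentence $\Phi:=\exists n\,\mCon(\tau_n)$ is also true.

\emph{Reason in $\base+H+\Phi$:} Choose $n$ with $\mCon(\tau_n)$, and let $x$ be the conjunction that $H$ provides for $n$. Then $x$ is $m$-consistent, so $x+H$ is consistent. But $x$ proves $\base$ and $\Phi$. Hence $\base+H+\Phi$ is consistent.

So the true theory $\base+H+\Phi$ proves its own consistency. This contradicts the second incompleteness theorem.
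\end{proof}

\section{The Index Encoding}\label{indices}

\subsection{A Positive Result}

We keep the notation of \S\ref{fixed} and \S\ref{padding}.

\begin{proof}[Proof of Theorem \ref{positive}(2)]
Consider the $\Pi_m$ formula
\[\tau(n,x):=\Pad_d(n,x)\vee\bigl(\neg\delta(n)\wedge x=\ulcorner T\urcorner\bigr).\]
Since $\delta(n)$ is true, the only $x$ with $\N\vDash\tau(n,x)$ is $d(n,s_n)$. So $T_n$ is again equivalent to the $m$-consistent theory $T+\varphi(n+1)$.

\emph{Reason in $T_n$:} We have $\varphi(n+1)$. If $\delta(n+1)$ holds, then by \eqref{pad} some $x$ satisfies $\tau(n+1,x)$. Every such $x$ is an index of a theory equivalent to $T+\varphi(n+2)$, which is $m$-consistent. If $\delta(n+1)$ fails, then $\ulcorner T\urcorner$ is the unique such $x$, and $T$ is $m$-consistent. In both cases we have $\exists x\,\tau(n+1,x)$ and $\forall x\bigl(\tau(n+1,x)\to\mCon(x)\bigr)$.
\end{proof}

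\subsection{A Negative Result}

\begin{proof}[Proof of Theorem \ref{negative}(2)]
Suppose that $\tau\in\Sigma_m$ defines a PPI index $m$-sequence over $\base$. Whether it is uniform or non-uniform, the following sentences are true:
\begin{gather*}
\forall n,y\,\Bigl(\tau(n,y)\to\Prov_y\bigl(\base\wedge\exists x\,\tau(n+1,x)\bigr)\Bigr),\\
\forall n,y,z\,\Bigl(\tau(n,y)\wedge\tau(n+1,z)\to\Prov_y\bigl(\tau(n+1,z)\to\mCon(z)\bigr)\Bigr).
\end{gather*}
Their conjunction $H$ is $\Pi_m$ because $m\geq2$. The sentence $\Phi:=\exists n,y\,\bigl(\tau(n,y)\wedge\mCon(y)\bigr)$ is also true.

\emph{Reason in $\base+H+\Phi$:} Choose $n$ and $y$ witnessing $\Phi$. The theory $y$ extends $\base$ and proves $\exists x\,\tau(n+1,x)$. By Lemma \ref{basic}(2), some $z$ satisfies $\tau(n+1,z)$. By Lemma \ref{basic}(1), the theory $y+H+\tau(n+1,z)$ is consistent. By the second conjunct of $H$ it proves $\mCon(z)$, and therefore $\Phi$. Hence $\base+H+\Phi$ is consistent.

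Again a true theory proves its own consistency, which is impossible.
\end{proof}

This completes the proofs of Theorems \ref{positive} and \ref{negative}.

\subsection{The Non-uniform Version}

For $m\leq1$ the true sentences $\delta(n)$ are $\Sigma_1$, hence provable, so $T+\varphi(n)\vdash\mCon(T+\varphi(n+1))$. The indices of these theories depend elementarily on $n$. Thus Lemma \ref{key} also recovers the $\Delta_0$-definable PPI sequences that \cite{lw} quotes from earlier work.

For $m\geq2$, the device of testing the first theory shows that PPI is essential in Theorem \ref{negative}(2). We combine it with iteration along an ill-founded relation, an idea that goes back to Feferman and Spector \cite{fs}.

\begin{proposition}
Let $m\geq2$, and let $T$ be a sound r.e.\ extension of $\base$. There is a non-uniform index $m$-sequence over $T$ that is recursive in $0^{(m-1)}$, and hence $\Sigma_m$-definable.
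\end{proposition}

\begin{proof}
Skolemize the $\Pi_{m+1}$ statement ``the theory with index $e$ is $m$-consistent.'' This gives, uniformly in $e$, a nonempty recursive tree $S_e\subseteq\N^{<\N}$ whose infinite paths code the tuples of Skolem functions for the statement. So $S_e$ has an infinite path if and only if $e$ is $m$-consistent. In that case it has one recursive in $0^{(m-1)}$. Indeed, each existential quantifier is followed by a formula that is at most $\Pi_{m-1}$, so this oracle can search for least witnesses.

By the recursion theorem there is a total recursive function $t$ such that, for each $\sigma\in\N^{<\N}$, $t(\sigma)$ is an index of
\[T+\bigl\{\mCon\bigl(t(\sigma^\frown i)\bigr):\sigma^\frown i\in S_{t(\varnothing)}\bigr\}.\]
Suppose that $t(\varnothing)$ is not $m$-consistent. Then $S_{t(\varnothing)}$ is well-founded, and induction on this tree shows that $t(\sigma)$ is sound for every node $\sigma$. In particular $t(\varnothing)$ is sound, a contradiction.

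So $t(\varnothing)$ is $m$-consistent, and $S_{t(\varnothing)}$ has an infinite path $f$ recursive in $0^{(m-1)}$. Put $k_n=t(f{\restriction}n)$. The theory with index $k_n$ has $\mCon(k_{n+1})$ as an axiom. By Lemma \ref{basic}(2) and induction on $n$, all these theories are $m$-consistent.
\end{proof}

Taking $m=2$ gives a $0'$-recursive $2$-sequence. So, on its non-uniform reading, the question of Montalb\'an and Shavrukov has a positive answer.

\end{document}
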